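\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
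\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ol}{\overline}

\title[Completeness of the coordinate MR equations]{Completeness of the coordinate\\ Macdonald-Ruijsenaars equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighted traces of quantum vertex operators satisfy the coordinate Macdonald-Ruijsenaars (MR) equations and the dual coordinate MR equations of De Clercq, Reshetikhin and Stokman. We determine all bispectral difference equations for these traces, of arbitrary order in the geometric and in the spectral parameter, for every semisimple Lie algebra and all finite dimensional spin spaces.

An equation follows from the two families of coordinate MR equations and from naturality in the spin space if and only if it commutes with the dynamical Weyl group. Adding the equations of the exponential function gives all remaining ones. The equations of a given trace function form a simple algebra, which is Morita equivalent to a quantum torus. We identify it with the algebra of difference operators on an explicit space of vector-valued quasi-invariants.
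\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $0<q<1$ and a complex semisimple Lie algebra $\g$. We write $\hh$ for a Cartan subalgebra, $\Lambda$ for the weight lattice and $\WW$ for the Weyl group. Given a finite dimensional $U_q(\g)$-module $V$, a vector $v\in V[\nu]$ and a generic $\mu\in\hh^*$, there is a unique quantum vertex operator $\Phi_\mu^v:M_\mu\to M_{\mu-\nu}\otimes V$ with expectation value $v$, where $M_\mu$ denotes the Verma module. The \emph{weighted trace function} of $V$ is the $\End(V[0])$-valued function defined by
\begin{equation}\label{Psi}
\Psi_V(x,y)v:=\delta(x)\Tr_{M_{y-\rho}}\bigl(\Phi^v_{y-\rho}\,q^{2x}\bigr),\qquad
\delta(x):=q^{2\langle x,\rho\rangle}\prod_{\alpha>0}\bigl(1-q^{-2\langle x,\alpha\rangle}\bigr).
\end{equation}
For the trivial module $\one$ it is the exponential function $q^{2\langle x,y\rangle}$.

Etingof and Varchenko \cite{EV2} proved that $\Psi_V$ satisfies Macdonald-Ruijsenaars (MR) and $q$-KZB equations in $x$, and dual equations in $y$. De Clercq, Reshetikhin and Stokman \cite[Thms. 1.1 \& 1.2]{DRS} enlarged this list. When $V$ is a tensor product of $k$ modules, they attach a \emph{coordinate} MR system and a dual coordinate MR system to each $i=0,\ldots,k$. We show that with these additions the list is complete.

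To say what this means, let $R$ be the span of the functions $X^\beta(x):=q^{2\langle x,\beta\rangle}$ ($\beta\in\Lambda$), let $K$ be its field of fractions, and put $Z:=R^\WW$. Matrices with entries in $K$ are called \emph{rational}. An \emph{equation from $V$ to $V'$} is an identity
\begin{equation}\label{eqn}
\sum_{\sigma\in\Lambda}a_\sigma(x)\Psi_V(x+\sigma,y)=\sum_{\tau\in\Lambda}\Psi_{V'}(x,y+\tau)\,b_\tau(y),
\end{equation}
in which the sums are finite and $a_\sigma,b_\tau$ are rational with values in $\Hom(V[0],V'[0])$. We abbreviate it to $L\Psi_V=\Psi_{V'}L^\vee$. Equations can be composed: if also $L'\Psi_{V'}=\Psi_{V''}L'^\vee$, then $L'L\Psi_V=\Psi_{V''}L'^\vee L^\vee$. They are thus the morphisms of a linear category $\cE$.

Let $S=(V_1,\ldots,V_k)$ and $V=V_1\otimes\cdots\otimes V_k$. Write $j_S(\mu)$ for the dynamical fusion operator and $h_i$ for the weight in the $i$th tensor factor. Viewed as an endomorphism of $V[0]$, the normalised universal trace function of \cite{DRS} is
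\[
\mathbb{F}_S(\lambda,\mu)=j_S(-\lambda-2\rho)^{-1}\,\Psi_V(\lambda+\rho,\mu+\rho)\,j_S(\mu)\,\mathbb{X}(\mu),
\]
with $\mathbb{X}(\mu)$ an invertible rational matrix that commutes with all $h_i$. Equations for $\mathbb{F}_S$ and for $\Psi_V$ therefore correspond to each other. Each of the operators $L$, $L^\vee$ determines the other (Lemma \ref{unique}), so we may list the basic equations as follows. Here $p\in Z$ and $0\leq i\leq k$.
\begin{enumerate}
\item[(E1)] The \emph{coordinate MR equations} \cite[Thm. 1.2]{DRS}, with
\[
L^\vee=j_S(y-\rho)\,p(y+h_1+\cdots+h_i)\,j_S(y-\rho)^{-1}.
\]
\item[(E2)] The \emph{dual coordinate MR equations} \cite[Thm. 1.1]{DRS}, with
\[
L=j_S(-x-\rho)\,p(x+h_{i+1}+\cdots+h_k)\,j_S(-x-\rho)^{-1}.
\]
\item[(E3)] \emph{Naturality}: $B\Psi_V=\Psi_{V'}B$ for every intertwiner $B:V\to V'$.
\item[(E4)] The \emph{equations of the exponential function}, for $V=V'=\one$. Here $L$ is any element of the quantum torus $D$, the algebra generated by $R$ and the shifts by $\Lambda$.
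\end{enumerate}

The equations (E2) come from a strand that passes over some of the spin strands and under the others. Our first result replaces this braid by an arbitrary intertwiner.

\begin{theorem}[MR equations for arbitrary intertwiners]\label{thmA}
Let $A:V\otimes W\to W\otimes V'$ be an intertwiner of finite dimensional modules, and put $\ol{A}(\mu):=j_{(W,V')}(\mu)^{-1}A\,j_{(V,W)}(\mu)$. Then
\begin{equation}\label{Aeq}
\Tr_W\bigl(A\,q^{2x}_W\bigr)\Psi_V(x,y)=\sum_{\sigma}\Psi_{V'}(x,y+\sigma)\Tr_{W[\sigma]}\bigl(\ol{A}(y+\sigma-\rho)\bigr),
\end{equation}
where $\sigma$ runs over the weights of $W$.
\end{theorem}

For fixed $S$ the matrices in (E2) commute with each other, whereas the matrices on the left of \eqref{Aeq} span $K\otimes\Hom(V[0],V'[0])$. The main result of the paper describes all equations, with no restriction on their order in either variable.

\begin{theorem}[Completeness]\label{thmB}\hfill
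\begin{enumerate}
\item Every equation is a linear combination of composites of the equations \textup{(E1)--(E4)}.
\item An equation is a linear combination of composites of \textup{(E1)--(E3)} if and only if $L$ commutes with the dynamical Weyl group.
\item For each $V$, the algebra of equations from $V$ to $V$ that commute with the dynamical Weyl group is generated by the ordinary MR equations \textup{(}the case $k=1$ of \textup{(E1))} and the equations \eqref{Aeq} with $V'=V$.
\item $P_V:=\cE(\one,V)$ is a finitely generated projective right $D$-module of rank $\dim V[0]$, and $\cE(V,V')\simeq\Hom_D(P_V,P_{V'})$. If $V[0]\neq0$, then $\cE(V,V)$ is Morita equivalent to $D$, and hence simple and Noetherian.
\end{enumerate}
In \textup{(1)} and \textup{(2)} it suffices to use \textup{(E1)} with $k=1$ and \textup{(E2)} with $k\leq2$.
\end{theorem}

The composites in (1) and (2) may pass through other spin spaces. Both statements become false if only $k=1$ is allowed (Remark \ref{sharp}), so the coordinate equations are needed. The restriction to rational coefficients and to shifts by $\Lambda$ is inessential: Corollary \ref{allops} treats differential-difference equations with meromorphic coefficients and arbitrary shifts.

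Finally we give a test for membership in $\cE$. Let $Q^+$ be the cone spanned over $\mathbb{Z}_{\geq0}$ by the simple roots, and expand
\begin{equation}\label{expansion}
\Psi_V(x,y)=q^{2\langle x,y\rangle}\sum_{\beta\in Q^+}X^{-\beta}(x)\,c_\beta(y),\qquad c_0=\id .
\end{equation}
For a positive root $\alpha$ and an integer $n\geq1$, let $H_{\alpha,n}$ be the hypersurface $q^{2\langle y,\alpha\rangle}=q^{n\langle\alpha,\alpha\rangle}$ in the torus $\operatorname{Spec}R$. The space $\cQ_V$ of \emph{quasi-invariants} consists of the rational $V[0]^*$-valued functions $g$ with the following two properties. All poles of $g$ lie on the hypersurfaces $H_{\alpha,n}$, and
\[
g(y)-g(y-n\alpha)\,c_{n\alpha}(y)
\]
has no pole along $H_{\alpha,n}$, for all $\alpha$ and $n$.

\begin{theorem}[Description by quasi-invariants]\label{thmC}
A difference operator $L^\vee$ with rational coefficients belongs to an equation from $V$ to $V'$ if and only if $\cQ_{V'}L^\vee\subseteq\cQ_V$.
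\end{theorem}

Apart from \cite{DRS,EV2}, the closest earlier work is that of Etingof and Styrkas \cite{ES}. For irreducible $V$ they found the relations that $\Psi_V$ satisfies along $H_{\alpha,n}$, and used them to construct equations of order zero in $y$, with matrix-valued eigenvalues \cite[Prop. 3.1, Prop. 4.1 \& Thm. 4.4]{ES}. They also stated, without proof, that the resulting operators exhaust the centraliser of the MR operators. Theorem \ref{thmC} extends this circle of ideas to all orders. By Theorem \ref{thmB}, their equations, as well as the $q$-KZB equations and their duals, are formal consequences of (E1)--(E4).

The model for Theorem \ref{thmB} is the theorem of Berest, Etingof and Ginzburg \cite{BEG} on scalar differential operators on the quasi-invariants of a Coxeter group; see also \cite{BC}. Their proof uses rational Cherednik algebras. For scalar radial parts of quantum $\mathrm{GL}_n$ the corresponding role is played by the double affine Hecke algebra \cite{We}. We do not use a Hecke algebra. Instead we show that a module over the quantum torus which carries compatible actions of the MR and dual MR operators is automatically projective. This implies that the identity of $V$ in $\cE$ factors through copies of $\one$.

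\vspace{.3cm}
\noindent{\bf Contents:} Section \ref{S2} collects the facts that we quote. In Section \ref{S3} we prove Theorem \ref{thmA} and construct the Weyl group action. Section \ref{S4} contains the projectivity statement. Theorem \ref{thmB} is proved in Section \ref{S5}, and Theorem \ref{thmC} in Section \ref{S6}.

\vspace{.3cm}
\noindent{\bf Discussion and outlook:} The factorisation of the identity is obtained by homological algebra, and we have no closed formula for it. A graphical construction would be of interest. We also do not determine the relations among the generators (E1)--(E4).

\vspace{.3cm}
\noindent{\bf Conventions:} The letters $V,V',V_i,W$ denote finite dimensional $U_q(\g)$-modules with weights in $\Lambda$. We identify $\hh$ with $\hh^*$ by the invariant form $\langle\cdot,\cdot\rangle$, and order weights by dominance. Operators in $x$ act from the left and operators in $y$ from the right, as in \eqref{eqn}. A product of subspaces means the span of the products.

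\section{Weighted trace functions and difference operators}\label{S2}

This section fixes notation and states the known results on which the proofs rely.

\subsection{The quantum group and the dynamical fusion operators}\label{S21}
We use the conventions of \cite{DRS,EV2}. The coproduct of $U_q=U_q(\g)$ satisfies
\[
\Delta(E_i)=E_i\otimes q^{\alpha_i}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+q^{-\alpha_i}\otimes F_i.
\]
The universal $R$-matrix is $\cR=\kappa\ol{\cR}$. Here $\kappa$ acts by $q^{\langle\nu,\nu'\rangle}$ on vectors of weight $(\nu,\nu')$, and $\ol{\cR}\in\prod_{\beta\in Q^+}U^+[\beta]\otimes U^-[-\beta]$. The braiding $c_{V,W}$ is $\cR$ followed by the flip. The characters $\chi_W(x):=\Tr_W(q^{2x})$ span $Z$, and the central element
\[
\Omega_W:=(\id\otimes\Tr_W)\bigl(\cR^{21}\cR(1\otimes q^{2\rho})\bigr)
\]
acts on $M_\mu$ by $\chi_W(\mu+\rho)$ \cite[\S2.1]{EV2}.

Let $S=(V_1,\ldots,V_k)$ and $V=V_1\otimes\cdots\otimes V_k$. For weight vectors $v_i\in V_i$, let $\Phi_\mu^{v_1,\ldots,v_k}$ be the composite, starting at $M_\mu$, of the vertex operators with expectation values $v_k,\ldots,v_1$. The dynamical fusion operator is defined by $\Phi_\mu^{v_1,\ldots,v_k}=\Phi_\mu^{j_S(\mu)(v_1\otimes\cdots\otimes v_k)}$. We need three of its properties.
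\begin{enumerate}
\item[(F1)] $j_S(\mu)$ is invertible, rational in $\mu$, and of weight zero. For $k=2$, the operators $j_S(\mu)^{\pm1}-\id$ strictly raise the weight in the second factor. See \cite{EV1} and \cite[\S3.6]{DRS}.
\item[(F2)] Let $k=2$, with $V_1$ and $V_2$ irreducible and dual to each other. Let $\iota:\one\to V$ and $e:V\to\one$ be nonzero intertwiners, and let $\nu$ be a weight of $V_1$. Then $j_S(\mu)^{-1}\iota$ has a nonzero component in $V_1[\nu]\otimes V_2[-\nu]$, and $e\,j_S(\mu)$ is nonzero on this space. Indeed, these two maps are the dynamical co-evaluation and evaluation, which satisfy the duality identities of \cite[\S3.2]{DRS}.
\item[(F3)] Put $V_{\leq}:=V_1\otimes\cdots\otimes V_i$ and $V_{>}:=V_{i+1}\otimes\cdots\otimes V_k$. On $V[0]$, the MR type equation for fusion operators from \cite[\S6.2]{DRS} reads
\[
\Tr_W\bigl((\cR^{21}_{W,V_>})^{-1}\cR_{W,V_\leq}\,q_W^{2z}\bigr)=j_S(z-\rho)\,\chi_W(z-h_{i+1}-\cdots-h_k)\,j_S(z-\rho)^{-1}.
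\]
\end{enumerate}

\subsection{Difference operators}\label{S22}
Put $(Y^\sigma f)(x):=f(x+\sigma)$ for $\sigma\in\Lambda$, and
\[
\cD:=\bigoplus_{\sigma}KY^\sigma\supset D:=\bigoplus_\sigma RY^\sigma.
\]
The characters $\beta\mapsto q^{2\langle\sigma,\beta\rangle}$ of $\Lambda$ are distinct. Applying an operator to all $X^\beta$ therefore shows that
\begin{equation}\label{preserve}
D=\{L\in\cD: L(R)\subseteq R\}.
\end{equation}
As an iterated skew Laurent extension of $\CC$, the algebra $D$ is a Noetherian domain of finite global dimension \cite[Chs. 1 \& 7]{McR}.

Both $D$ and $D^\WW$ are simple, cf. \cite[Prop. 4.1]{BaEG}. To recall why, let $\Gamma$ be $\Lambda$ or $\Lambda\rtimes\WW$. This group acts faithfully on $R$, so a nonzero ideal of $R\rtimes\Gamma$ meets $R$ nontrivially, as one sees from an element of minimal support. The intersection is stable under shifts, so it contains a unit $X^\beta$. Finally, $D^\WW$ is a corner of $D\rtimes\WW$.

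The homomorphisms $Z\to K$, $p\mapsto p(\cdot+\sigma)$, are distinct, and hence linearly independent over $K$. So for a finite set $\Sigma\subset\Lambda$ and $\sigma\in\Sigma$, there are $f_l\in K$ and $p_l\in Z$ with
\begin{equation}\label{dedekind}
\sum_lf_l(x)\,p_l(x+\tau)=\delta_{\sigma,\tau}\qquad(\tau\in\Sigma).
\end{equation}

\begin{lemma}\label{separate}
Consider a space of matrix difference operators that is stable under multiplication by $K$ on one side and by $Z$ on the other. If it contains $L=\sum_\sigma a_\sigma Y^\sigma$, then it contains each $a_\sigma Y^\sigma$.
\end{lemma}
\begin{proof}
If $K$ acts on the left, \eqref{dedekind} gives $a_\sigma Y^\sigma=\sum_lf_lLp_l$. In the other case, write the coefficients to the right of the shifts and argue in the same way.
\end{proof}

\subsection{Weighted trace functions}\label{S23}
The series \eqref{expansion} converges when the real part of $x$ is deep in the negative Weyl chamber. Its sum is $q^{2\langle x,y\rangle}$ times a finite sum of products of a rational function of $x$ and a rational function of $y$; see \cite[\S1.1]{EV2}, where this is deduced from \cite{ES}. In particular, the $c_\beta$ are rational and have a common denominator.

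By a \emph{series} we mean a formal sum $q^{2\langle x,y\rangle}\sum_\gamma X^\gamma(x)s_\gamma(y)$ with rational \emph{coefficients} $s_\gamma$, where $\gamma$ runs over finitely many translates of $-Q^+$ in $\Lambda$. Let $R'\subset K$ be obtained from $R$ by inverting all $1-cX^{-\beta}$ with $c\in\CC$ and $0\neq\beta\in Q^+$. This ring is stable under shifts. Difference operators with coefficients in $R'$ act on series: denominators are expanded geometrically, and $Y^\sigma$ multiplies $s_\gamma$ by $q^{2\langle\sigma,y+\gamma\rangle}$. Each coefficient of the result is an $R$-linear combination of finitely many entries of the $s_\gamma$. For such operators, clearing denominators shows that \eqref{eqn} holds for series if and only if it holds for meromorphic functions.

\section{MR equations for arbitrary intertwiners}\label{S3}

We derive the basic equations in a form that also applies to traces over finite dimensional modules. This will show that they commute with the dynamical Weyl group.

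\subsection{The dual equations}
For an intertwiner $A:V\otimes W\to W\otimes V'$, let $t_A(x):V[0]\to V'[0]$ be the matrix on the left of \eqref{Aeq}. In terms of a weight basis $\{b\}$ of $W$,
\[
t_A(x)v=\sum_b(b^*\otimes\id)A(v\otimes q^{2x}b).
\]
The partial trace $\Tr_{W[\sigma]}$ is defined likewise, with $b$ restricted to $W[\sigma]$. Taking direct sums and tensor products of the modules $W$ shows that sums and composites of matrices $t_A$ are again of this form. The following argument adapts the proof of the dual MR equations in \cite[\S3]{EV2}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mu=y-\rho$ be generic and $v\in V[0]$. We compute the weighted trace of
\[
\Theta:=(\id\otimes A)(\Phi_\mu^v\otimes\id_W):M_\mu\otimes W\to M_\mu\otimes W\otimes V'
\]
over $M_\mu\otimes W$ in two ways. A product basis gives $t_A(x)\Tr_{M_\mu}(\Phi^v_\mu q^{2x})$.

On the other hand, the maps $\Phi^b_{\mu+\wt(b)}$ identify $\bigoplus_bM_{\mu+\wt(b)}$ with $M_\mu\otimes W$. For $b$ of weight $\sigma$, write $\ol{A}(\mu+\sigma)(v\otimes b)=\sum_{b'}b'\otimes v_{b'b}$. By the definition of the fusion operators,
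\[
\Theta\,\Phi^b_{\mu+\sigma}=\Phi_{\mu+\sigma}^{A\,j_{(V,W)}(\mu+\sigma)(v\otimes b)}=\sum_{b'}\bigl(\Phi^{b'}_{\mu+\wt(b')}\otimes\id_{V'}\bigr)\Phi_{\mu+\sigma}^{v_{b'b}}.
\]
The diagonal blocks of $\Theta$ are thus the $\Phi^{v_{bb}}_{\mu+\wt(b)}$. The sum of the $v_{bb}$ with $\wt(b)=\sigma$ is $\Tr_{W[\sigma]}(\ol{A}(\mu+\sigma))v$. Summing the traces of the blocks and multiplying by $\delta(x)$ gives \eqref{Aeq}.
\end{proof}

The case $W=\one$ is (E3). To obtain (E2), consider the braid
\[
A_0:=(\id_{V_\leq}\otimes c^{-1}_{V_>,W})(c_{W,V_\leq}\otimes\id_{V_>}):W\otimes V\to V\otimes W.
\]
Let ${}^*W$ be the dual module for which $w\otimes f\mapsto f(w)$ and $1\mapsto\sum_bb^*\otimes b$ are intertwiners. Then $A(v\otimes f):=\sum_bb^*\otimes(\id\otimes f)A_0(b\otimes v)$ is an intertwiner $V\otimes{}^*W\to{}^*W\otimes V$. The matrix $t_A(x)$ is the left hand side of (F3) at $z=-x$, which is (E2) for $p(x)=\chi_W(-x)$.

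We write $\bx_p$ for the equation (E2) with $k=1$. Its operator $L$ is multiplication by $p(x)$.

\begin{lemma}\label{unique}
In an equation, each of $L$ and $L^\vee$ determines the other. For $V=V'=\one$, the operators $L$ that occur are the elements of $D$, and the operators $L^\vee$ that occur are those with coefficients in $R$.
\end{lemma}
\begin{proof}
If $\tau$ is maximal with $b_\tau\neq0$, then $b_\tau$ is the coefficient of $X^\tau$ in $\Psi_{V'}L^\vee$. So $L=0$ implies $L^\vee=0$. The operators that annihilate $\Psi_V$ are stable under left multiplication by $K$. By the equations $\bx_p$, they are also stable under right multiplication by $Z$. Since $\Psi_V$ is generically invertible, Lemma \ref{separate} shows that they vanish.

For $V=V'=\one$, equation \eqref{eqn} says $\sum_\sigma a_\sigma(x)X^\sigma(y)=\sum_\tau X^\tau(x)b_\tau(y)$. The last assertion follows from the linear independence of the $X^\sigma$.
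\end{proof}

From now on we identify an equation with its operator $L$. In particular $\cE(\one,\one)=D$.

\subsection{Radial parts}
Let $U^{\mathrm{ev}}\subset U_q$ be the subalgebra generated by $E_i$, $\widetilde F_i:=F_iq^{\alpha_i}$ and $q^{2\beta}$ ($\beta\in\Lambda$). For $a\in\{E_i,\widetilde F_i\}$ we have $\Delta(a)=a\otimes q^{\alpha_i}+1\otimes a$. Hence $\Delta(U^{\mathrm{ev}})\subseteq U^{\mathrm{ev}}\otimes U_q$.

Moreover $\Omega_W\in U^{\mathrm{ev}}$. To see this, write $\cR^{21}\cR=\kappa^2(\kappa^{-1}\ol{\cR}^{21}\kappa)\ol{\cR}$. For $f\in U^-[-\beta]$ and $e\in U^+[\beta]$, the element $\kappa^{-1}(f\otimes e)\kappa$ is a multiple of $fq^{-\beta}\otimes q^\beta e$, and $fq^{-\beta}\in U^{\mathrm{ev}}$. So all three factors lie in $U^{\mathrm{ev}}\otimes\End(W)$ once the second leg is evaluated in $W$.

The next lemma is the radial part construction of Etingof and Kirillov \cite{EK}. We include the proof because we need to control the shifts and the denominators.

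\begin{lemma}\label{radial}
For $u\in U^{\mathrm{ev}}$ there is a difference operator $L_u$, with shifts in $\Lambda$ and coefficients in $R'\otimes\Hom(V[0],V)$, such that
\[
\Tr_N\bigl((u\otimes1)\Phi\,q^{2x}\bigr)=L_u\Tr_N\bigl(\Phi\,q^{2x}\bigr)
\]
as formal sums, for every Verma module or finite dimensional module $N$ and every intertwiner $\Phi:N\to N\otimes V$.
\end{lemma}
\begin{proof}
Denote the left hand side by $t(u)$. If $u$ has weight $\gamma$, then $t(u)$ takes values in $V[\gamma]$. Cyclicity of the trace and the intertwining property give
\begin{equation}\label{cyc}
t(q^{2\beta}u)=Y^\beta t(u),\qquad t(au)=X^{\wt(a)}\bigl(q^{\alpha_i}t(ua)+a\,t(u)\bigr)\quad(a\in\{E_i,\widetilde F_i\}).
\end{equation}
It thus suffices to treat words in the $E_i$ and $\widetilde F_i$, which we do by induction on the length. The element $E_i\widetilde F_j-q^{-\langle\alpha_i,\alpha_j\rangle}\widetilde F_jE_i$ is a multiple of $q^{2\alpha_i}-1$. So we may assume that the word is $fe$, with $f$ a word in the $\widetilde F_i$ and $e$ a word in the $E_i$.

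Use \eqref{cyc} to move the letters of $f$ to the end, one at a time, and then reorder. If $f$ is empty, move the letters of $e$ instead. The result is $t(fe)=cX^\gamma t(fe)$ plus terms covered by the induction hypothesis. Here $c$ is a power of $q$, and $\gamma\in\pm Q^+\setminus\{0\}$ is the weight of the word that was moved. The element $1-cX^\gamma$ is a unit of $R'$, and no step depends on $N$ or $\Phi$.
\end{proof}

Let $\cT_V\subset R\otimes V[0]$ be the space of all traces $\Tr_W(\Phi\,q^{2x})$, for $W$ finite dimensional and $\Phi:W\to W\otimes V$ an intertwiner. These are the matrices $t_A$ from $\one$ to $V$. Hence
\begin{equation}\label{tT}
\cT_\one=Z,\qquad t_A\cT_V\subseteq\cT_{V'}.
\end{equation}

\begin{proposition}\label{E1}
The equations \textup{(E1)} hold, with operators $L$ that have coefficients in $R'$ and preserve $\delta\cT_V$. Denote the equation \textup{(E1)} with $k=1$ by $\by_p$, so that $\by_p^\vee=p(y)$. Expanding its coefficients gives
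\begin{equation}\label{leading}
\by_p=p(Y)+\sum_{0\neq\gamma\in Q^+}X^{-\gamma}\ell_\gamma(Y),\qquad\ell_\gamma\in R\otimes\End(V[0]),
\end{equation}
where $f(Y)$ is obtained from $f\in R$ by replacing $X^\sigma$ with $Y^\sigma$.
\end{proposition}
\begin{proof}
Take $p=\chi_W$. The action of $\Omega_W$ on $N\otimes V_\leq$, extended by the identity of $V_>$, is an intertwiner of $N\otimes V$. It is given by an element $\eta=\sum_lu_l\otimes B_l$ of $U^{\mathrm{ev}}\otimes\End(V)$. Let $L$ be the $V[0]$-component of $\delta\circ\sum_lB_lL_{u_l}\circ\delta^{-1}$. It has coefficients in $R'$, and it maps $\delta\Tr_N(\Phi q^{2x})$ to $\delta\Tr_N(\eta\Phi q^{2x})$. So it preserves $\delta\cT_V$. If the weights $\nu_l$ of the vectors $v_l\in V_l$ add up to zero, then
\[
\eta\,\Phi_\mu^{v_1,\ldots,v_k}=\chi_W(\mu+\rho+\nu_1+\cdots+\nu_i)\,\Phi_\mu^{v_1,\ldots,v_k},
\]
since $\Omega_W$ can be moved to the intermediate Verma module. This is (E1).

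The expansion of $\by_p$ has the form $\sum_\gamma X^{\gamma}\ell_{-\gamma}(Y)$, with $\gamma$ in finitely many translates of $-Q^+$. If $\gamma$ is maximal with $\ell_{-\gamma}\neq0$, then $\ell_{-\gamma}(y)$ is the coefficient of $X^\gamma$ in $\by_p\Psi_V=p(y)\Psi_V$. Hence $\gamma\in-Q^+$. Comparing the coefficients of $X^0$ now gives $\ell_0=p$.
\end{proof}

\subsection{The dynamical Weyl group}
A \emph{multiplier} is a linear combination of composites of the equations (E3) and the equations (E2) with $k\leq2$. Every multiplier is a matrix $t_A(x)$. The following lemma is the only place where equations with $k=2$ enter.

\begin{lemma}\label{span}
The multipliers from $V$ to $V'$ span $K\otimes\Hom(V[0],V'[0])$ over $K$.
\end{lemma}
\begin{proof}
By composition, it suffices to treat multipliers $\one\to V$ and $V\to\one$. Choose $\nu$ so dominant that the irreducible module $L(\nu)$ has multiplicity $\dim V[0]$ in $L(\nu)\otimes V$. Let $V_1,V_2$ be $L(\nu)$ and its dual, in either order. Then the spaces of intertwiners $V_1\otimes V_2\to V$ and $V\to V_1\otimes V_2$ both have dimension $\dim V[0]$.

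Put $j:=j_{(V_1,V_2)}(-x-\rho)$, and let $\pi_\xi$ be the projection of $(V_1\otimes V_2)[0]$ onto $V_1[-\xi]\otimes V_2[\xi]$. By (E2) and \eqref{dedekind}, the $K$-span of the multipliers contains $j\pi_\xi j^{-1}$ for all $\xi$.

First take $V_2=L(\nu)$, and let $u$ span $V_1[-\nu]\otimes V_2[\nu]$. Then $ju=u$ by (F1), so $j\pi_\nu j^{-1}\iota\in K^\times u$ by (F2). Thus the span contains $Bu$ for every intertwiner $B:V_1\otimes V_2\to V$. As the tensor product of a lowest and a highest weight vector, $u$ generates $V_1\otimes V_2$. Hence $B\mapsto Bu$ is injective, and its image is $V[0]$ by dimension.

Next take $V_1=L(\nu)$, and let $u^*$ be a nonzero functional supported on the line $V_1[\nu]\otimes V_2[-\nu]$. Then $\pi_{-\nu}j^{-1}=\pi_{-\nu}$ by (F1), so $e\,j\pi_{-\nu}j^{-1}\in K^\times u^*$ by (F2). Thus the span contains $u^*B$ for every intertwiner $B:V\to V_1\otimes V_2$. Since $u^*$ generates the dual of $V_1\otimes V_2$, these functionals exhaust $V[0]^*$ in the same way.
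\end{proof}

\begin{proposition}\label{weyl}
There is a unique semilinear action of $\WW$ on $K\otimes V[0]$ that fixes $\cT_V$ pointwise. The matrices $t_A$ and the operators $L$ in \textup{(E1)--(E3)} commute with these actions.
\end{proposition}
\begin{proof}
Choose multipliers $V\to\one$ that form a basis of $K\otimes V[0]^*$. They define an isomorphism $K\otimes V[0]\to K^d$, which maps $\cT_V$ into $Z^d$ by \eqref{tT}. Pull back the componentwise action on $K^d$. Uniqueness holds because $\cT_V$ spans $K\otimes V[0]$, by Lemma \ref{span}. The construction shows that conjugation by $w\in\WW$ takes difference operators to difference operators.

Each operator $L$ in the statement maps $\delta\cT_V$ into $\delta\cT_{V'}$. The group $\WW$ acts on both spaces by the sign character, so $wLw^{-1}-L$ annihilates $\delta\cT_V$. This space is a $Z$-module, so Lemma \ref{separate} applies to its annihilator. As $\delta\cT_V$ contains a $K$-basis, the annihilator is zero.
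\end{proof}

The dynamical Weyl group of \cite{EV3} acts semilinearly and fixes the traces over finite dimensional modules; see the main theorem of \cite{Ba}. It therefore coincides with the action in Proposition \ref{weyl}, which is the only description we use. For $V=\one$ it is the usual action on $K$. We call an operator \emph{invariant} if it commutes with $\WW$.

\section{Harish-Chandra modules over the quantum torus}\label{S4}

We now set up a difference analogue of the Harish-Chandra bimodules of \cite[\S3]{BEG}. Part (1) of Proposition \ref{HC} is modelled on \cite[Lem. 3.3]{BEG}. Part (3) corresponds to the stability of such bimodules under $\Ext$, cf. \cite{Lo}.

For $\sigma\in\Lambda$, let $I_\sigma$ be the kernel of the homomorphism $Z\otimes R\to R$, $p\otimes f\mapsto p(x)f(x+\sigma)$. Call a $Z\otimes R$-module \emph{tame} if each of its elements is killed by a finite product of ideals $I_\sigma$. Tameness is preserved by submodules, quotients, direct sums and extensions, and by twisting the $R$-action with a shift. The ring $Z\otimes R$ is Noetherian, and $(Z\otimes R)/I_\sigma\simeq R$ is finite over both $Z$ and $R$. Consequently a finitely generated tame module is finitely generated over $Z$, and also over $R$.

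The quantum torus contains two copies of $R$, namely the span $R_X$ of the $X^\beta$ and the span $R_Y$ of the $Y^\sigma$. We have $D=R_XR_Y=R_YR_X$.

\begin{definition}
A Harish-Chandra module is a finitely generated left or right $D$-module $M$ with two algebra homomorphisms $\bx,\by:Z\to\End_D(M)$, such that $M$ is tame for the pair of actions $(\bx,R_X)$ and for the pair of actions $(\by,R_Y)$.
\end{definition}

No relation between $\bx$ and $\by$ is imposed.

\begin{proposition}\label{HC}
Let $M$ be a Harish-Chandra module.
\begin{enumerate}
\item $M=\bx(Z)\by(Z)E$ for some finite dimensional subspace $E\subseteq M$.
\item If $M$ is a torsion $D$-module, then $M=0$.
\item $\Ext^i_D(M,D)$ is a Harish-Chandra module for all $i\geq0$.
\item $M$ is projective over $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
The two sides are treated alike, so let $M$ be a right module.

(1) Write $M=E_0R_XR_Y$ with $E_0$ finite dimensional. By tameness there are finite dimensional subspaces $E_1,E$ with $E_0R_X\subseteq\bx(Z)E_1$ and $E_1R_Y\subseteq\by(Z)E$. Since $\bx(Z)$ commutes with $R_Y$, the claim follows.

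(2) As $D$ is an Ore domain, some nonzero $d\in D$ kills $E$. By (1) it kills $M$. The annihilator of $M$ is a two-sided ideal of the simple algebra $D$, so $M=0$.

(3) The left modules $\Ext^i_D(M,D)$ are finitely generated because $D$ is Noetherian, and $\bx,\by$ act on them by functoriality. We prove tameness for $(\bx,R_X)$; the other case is symmetric. We argue by induction on $i$, simultaneously for all finitely generated $M$ with one action $\bx$ such that $(\bx,R_X)$ is tame.

Choose a finitely generated $Z\otimes R_X$-submodule $M_0$ that generates $M$ over $D$. It is finite over $R_X$, and it is killed by a product $J$ of ideals $I_\sigma$. We get an exact sequence of finitely generated $D$-modules with $Z$-action,
\[
0\to M'\to M_0\otimes_{R_X}D\to M\to0.
\]
The middle term is $\bigoplus_\sigma M_0\otimes Y^\sigma$, a sum of twists of $M_0$ by shifts. So it is tame, and so is $M'$. Since $D$ is free over $R_X$ on either side,
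\[
\Ext^i_D(M_0\otimes_{R_X}D,D)\simeq\Ext^i_{R_X}(M_0,D)\simeq\bigoplus_\sigma Y^\sigma\otimes\Ext^i_{R_X}(M_0,R_X).
\]
This module is tame, because $J$ kills $\Ext^i_{R_X}(M_0,R_X)$. Now use the exact sequence
\[
\Ext^{i-1}_D(M',D)\to\Ext^i_D(M,D)\to\Ext^i_D(M_0\otimes_{R_X}D,D),
\]
whose first term is zero for $i=0$ and tame by induction for $i>0$.

(4) For $i>0$ the module $\Ext^i_D(M,D)$ vanishes after tensoring with the division ring of fractions of $D$. So it is torsion, and hence zero by (2) and (3). If $M\neq0$, its projective dimension $n$ is finite, and $\Ext^n_D(M,D)\neq0$. Thus $n=0$.
\end{proof}

\section{The completeness theorem}\label{S5}

Let $\cC^0\subseteq\cE$ be the linear subcategory generated by the multipliers and the equations $\by_p$. Let $\cC$ be generated by $\cC^0$ and $D=\cE(\one,\one)$. We show that $\cC=\cE$, and that $\cC^0$ consists of all invariant equations.

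\subsection{Reduction to the exponential function}

\begin{proposition}\label{factor}
For every $V$ there are finitely many $m_i\in\cC(\one,V)$ and $n_i\in\cC(V,\one)$ with
\begin{equation}\label{resolution}
\id_V=\sum_im_in_i.
\end{equation}
Both $\cC(\one,V)$ and $\cC(V,\one)$ are Harish-Chandra modules under composition with $\bx_p$ and $\by_p$.
\end{proposition}
\begin{proof}
Put $M:=\cC(\one,V)$, $N:=\cC(V,\one)$ and $d:=\dim V[0]$. By Lemma \ref{span} we can choose multipliers $r_1,\ldots,r_d\in N$ that form a basis of $K\otimes V[0]^*$. The map $m\mapsto(r_1m,\ldots,r_dm)$ embeds the right $D$-module $M$ into $D^d$. So $M$ is finitely generated.

Let $m=\sum_{\sigma\in\Sigma}a_\sigma Y^\sigma\in M$, with $\Sigma$ finite. For $p\in Z$ and $f\in R$, passing from $m$ to $\bx_p\,m\,f(X)$ multiplies $a_\sigma$ by $p(x)f(x+\sigma)$. Hence $\prod_{\sigma\in\Sigma}I_\sigma$ kills $m$. Similarly, passing from $m$ to $\by_p\,m\,f(Y)$ multiplies the coefficient $b_\tau$ of $m^\vee$ by $p(y+\tau)f(y)$. So the product of the $I_{-\tau}$ with $b_\tau\neq0$ kills $m^\vee$, and it kills $m$ by Lemma \ref{unique}. Therefore $M$ is a Harish-Chandra module. By Proposition \ref{HC} it is projective, and $M^*:=\Hom_D(M,D)$ is a Harish-Chandra module.

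Composition defines a map $N\to M^*$ of left $D$-modules, compatible with $\bx$ and $\by$. Its image contains the image of $(D^d)^*\to M^*$. The cokernel of the latter map embeds into the torsion module $\Ext^1_D(D^d/M,D)$. So the cokernel of $N\to M^*$ is a torsion Harish-Chandra module, and it vanishes by Proposition \ref{HC}(2).

The dual basis lemma now gives $m_i\in M$ and $n_i\in N$ with $\sum_im_in_im=m$ for all $m\in M$. By Lemma \ref{span}, $M$ contains the columns of an invertible rational matrix. This proves \eqref{resolution}. It also shows that $N\to M^*$ is injective, so that $N\simeq M^*$.
\end{proof}

Below we write $m_i',n_i'$ for the corresponding equations for $V'$.

\begin{proof}[Proof of Theorem \ref{thmB}\textup{(1)} and \textup{(4)}]
For $L\in\cE(V,V')$ we have
\begin{equation}\label{sandwich}
L=\sum_{i,j}m_i'\,(n_i'Lm_j)\,n_j,\qquad n_i'Lm_j\in\cE(\one,\one)=D.
\end{equation}
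Hence $\cE=\cC$, which is (1).

In particular, $P_V$ is the projective module $M$ of the previous proof. It embeds into $D^d$ and contains the columns of an invertible $d\times d$ matrix, so it has rank $d$. By \eqref{resolution}, the map $\cE(V,V')\to\Hom_D(P_V,P_{V'})$ has inverse $\varphi\mapsto\sum_i\varphi(m_i)n_i$. A nonzero finitely generated projective module over a simple ring is a progenerator, which completes (4).
\end{proof}

\begin{corollary}\label{allops}
Let $L$ be a matrix differential-difference operator in $x$, with meromorphic coefficients and finitely many shifts by arbitrary elements of $\hh^*$. There is an operator $L^\vee$ of the same kind in $y$ with $L\Psi_V=\Psi_{V'}L^\vee$ if and only if $L=\sum_{i,j}m_i'L_{ij}n_j$, where the $L_{ij}$ are scalar operators whose coefficients are exponential polynomials.
\end{corollary}
\begin{proof}
Composing with $m_j$ and $n_i'$ as in \eqref{sandwich} reduces the claim to $V=V'=\one$. Then the condition is clearly sufficient. Conversely, after division by $q^{2\langle x,y\rangle}$ the equation reads $\sum_la_l(x)\varphi_l(y)=\sum_s\psi_s(x)b_s(y)$. Here the $a_l$ are the coefficients of $L$, the $\varphi_l$ and $\psi_s$ are exponential polynomials, and the $\varphi_l$ are linearly independent. So each $a_l$ lies in the span of the $\psi_s$.
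\end{proof}

\subsection{Invariant equations}
Since $\cE=\cC$ and $\cE(\one,\one)=D$, we have
\begin{equation}\label{normal}
\cE(V,V')=\cC^0(V,V')+\cC^0(\one,V')\,D\,\cC^0(V,\one).
\end{equation}
The morphisms of $\cC^0$ are invariant by Proposition \ref{weyl}. So $\cE$ is stable under conjugation by $\WW$, and we may average equations over $\WW$. By \eqref{resolution} and \eqref{normal}, $\id_V$ lies in $\cC^0(\one,V)\,D\,\cC^0(V,\one)$. After averaging, we may thus assume that the $m_i$ and $n_i$ are invariant.

The last step of the next proof is the conductor argument of Levasseur and Stafford \cite{LS}. For $V=\one$ the statement is the $q$-analogue of their theorem on $\WW$-invariant differential operators.

\begin{proposition}\label{gen}
The algebra $\mathcal{B}:=\cE(V,V)^\WW$ is equal to its subalgebra $\mathcal{B}'$ generated by the $\by_p$ and the multipliers from $V$ to $V$.
\end{proposition}
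\begin{proof}
We may assume that $V[0]\neq0$.

\emph{Step 1: $\mathcal{B}$ is simple.} Let $0\neq L\in\mathcal{B}$. By \eqref{sandwich}, some $n_iLm_j$ is a nonzero element of the simple algebra $D^\WW$. So $1\in D^\WW n_iLm_jD^\WW$. Inserting this between $m_l$ and $n_l$ in $\id_V=\sum_lm_ln_l$ gives $\id_V\in\mathcal{B}L\mathcal{B}$.

\emph{Step 2: $\mathcal{B}$ is finitely generated over $\mathcal{B}'$ on both sides.} We have
\[
\cE(V,V)=\sum_i\cE(\one,V)n_i=\sum_im_i\cE(V,\one).
\]
By Propositions \ref{factor} and \ref{HC}(1), this is a finitely generated left and right $\mathcal{B}'$-module. Averaging the generators gives a finite dimensional $E\subseteq\mathcal{B}$ with $\mathcal{B}=\mathcal{B}'E=E\mathcal{B}'$.

\emph{Step 3: $K\mathcal{B}'=\cD\otimes\End(V[0])=\mathcal{B}'K$.} Let $\sigma\in\Lambda$ and $p:=\sum_{\tau\in\WW\sigma}X^\tau$. By \eqref{leading}, the term $a_\sigma Y^\sigma$ of $\by_p$ is nonzero. It lies in $K\mathcal{B}'$ and in $\mathcal{B}'K$ by Lemma \ref{separate}. Both spaces then contain $t(x)a_\sigma(x)t'(x+\sigma)Y^\sigma$ for all multipliers $t,t'$ from $V$ to $V$. By Lemma \ref{span} and the simplicity of matrix algebras, these elements span $KY^\sigma\otimes\End(V[0])$ over $K$.

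\emph{Step 4.} Write $L\in E$ as $\sum_lf_lL_l$ with $f_l\in K$ and $L_l\in\mathcal{B}'$. By averaging we may take the $f_l$ in $K^\WW$, which is the field of fractions of $Z$. Hence $pE\subseteq\mathcal{B}'$ for some nonzero $p\in Z$. Likewise $Ep'\subseteq\mathcal{B}'$ for some nonzero $p'\in Z$. By Step 2, $p\mathcal{B}$ and $\mathcal{B}p'$ are contained in $\mathcal{B}'$. So $\mathcal{B}'$ contains the nonzero ideal $\mathcal{B}p'p\mathcal{B}$, which equals $\mathcal{B}$ by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}\textup{(2)} and \textup{(3)}]
Part (3) follows from Propositions \ref{weyl} and \ref{gen}, since multipliers are equations of the form \eqref{Aeq}. For $V=\one$, Proposition \ref{gen} gives $D^\WW\subseteq\cC^0(\one,\one)$. Averaging \eqref{normal} then shows that every invariant equation lies in $\cC^0$. Conversely, (E1)--(E3) are invariant by Proposition \ref{weyl}. This proves (2). The final sentence of the theorem holds by the definition of $\cC^0$.
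\end{proof}

\begin{remark}\label{sharp}
The equations $\bx_p$ and $\by_p$ commute with intertwiners. So do the equations \textup{(E4)}, once they are extended to each $V$ by letting them act on its trivial isotypic component. Without the coordinate equations one therefore obtains no nonzero equation between non-isomorphic irreducible modules $V$ and $V'$. By Lemma \ref{span}, nonzero invariant equations exist as soon as $V[0]$ and $V'[0]$ are nonzero.
\end{remark}

\section{Difference operators on quasi-invariants}\label{S6}

It remains to prove Theorem \ref{thmC}. Throughout, $H$ is an irreducible hypersurface in the torus $T:=\operatorname{Spec}R$, with coordinate $y$. We have $T=\hh^*/\Pi$ for a lattice $\Pi$ of purely imaginary vectors. A rational function is \emph{regular along $H$} if it has no pole at the generic point of $H$. A series is regular along $H$ if all its coefficients are. Note that $H$ is contained in at most one $H_{\alpha,n}$.

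\subsection{The poles in the spectral parameter}
The following lemma is essentially \cite[Prop. 3.1]{ES}. We derive it from the MR equations, which covers all $V$ and all components of $H_{\alpha,n}$.

\begin{lemma}\label{resonance}
If $H$ is contained in no $H_{\alpha,n}$, then $\Psi_V$ is regular along $H$. If $H\subseteq H_{\alpha,n}$, then $\Psi_V(x,y)-\Psi_V(x,y-n\alpha)c_{n\alpha}(y)$ is regular along $H$.
\end{lemma}
\begin{proof}
Call $\beta\in Q^+\setminus\{0\}$ \emph{resonant} if $p(y-\beta)=p(y)$ on $H$ for all $p\in Z$. Suppose that $\beta$ is resonant. Since $Z$ separates $\WW$-orbits and $H$ is irreducible, there is a $w\in\WW$ with $wy=y-\beta$ for all $y\in H$. We have $w\neq1$ because $\beta\notin\Pi$. The fixed locus of $w$ has codimension one, so $w$ is the reflection in a positive root $\alpha$. Thus $\langle y,\alpha^\vee\rangle\alpha-\beta\in\Pi$. Taking real parts gives $\beta=n\alpha$, and $n$ must be a positive integer. Evaluating $X^\omega$, for a weight $\omega$ with $\langle\omega,\alpha^\vee\rangle=1$, gives $H\subseteq H_{\alpha,n}$.

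Let $G=q^{2\langle x,y\rangle}\sum_{\beta\in Q^+}X^{-\beta}g_\beta(y)$ be a series. By \eqref{leading}, the coefficient of $X^{-\beta}$ in $(\by_p-p(y))G$ is
\begin{equation}\label{rec}
\bigl(p(y-\beta)-p(y)\bigr)g_\beta(y)+\sum_{0<\gamma\leq\beta}\ell_\gamma(y-\beta+\gamma)\,g_{\beta-\gamma}(y).
\end{equation}
For $G=\Psi_V$ this vanishes. If no $\beta$ is resonant, induction on $\beta$ shows that all $c_\beta$ are regular along $H$.

Now let $H\subseteq H_{\alpha,n}$, so that only $n\alpha$ can be resonant. The same induction shows that $c_\beta$ is regular along $H$ for $\beta<n\alpha$. Hence so is $(p(y-n\alpha)-p(y))c_{n\alpha}(y)$, for all $p\in Z$. On $H-n\alpha$ we have $q^{2\langle y,\alpha\rangle}=q^{-n\langle\alpha,\alpha\rangle}$, so $\Psi_V(x,y-n\alpha)$ is regular along $H$ by the first case. Take $G:=\Psi_V(x,y)-\Psi_V(x,y-n\alpha)c_{n\alpha}(y)$. Then
\[
(\by_p-p(y))G=\bigl(p(y)-p(y-n\alpha)\bigr)\Psi_V(x,y-n\alpha)\,c_{n\alpha}(y)
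\]
is regular along $H$. Since $g_0=\id$ and $g_{n\alpha}=0$, induction using \eqref{rec} shows that all $g_\beta$ are regular along $H$.
\end{proof}

\subsection{Equations and quasi-invariants}
Let $P_V^\vee:=\{m^\vee:m\in P_V\}$. Its elements are difference operators in $y$ with values in $V[0]$, and they take $V[0]^*$-valued functions to scalar functions.

\begin{lemma}\label{duality}\hfill
\begin{enumerate}
\item A $V[0]$-valued rational difference operator $u$ in $y$ lies in $P_V^\vee$ if and only if $\Psi_Vu$ is regular along every $H$.
\item $\cQ_V=\{g\in K\otimes V[0]^*: gP_V^\vee\subseteq R\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Theorem \ref{thmB}(1) and Proposition \ref{E1}, the operator $L$ of any equation has coefficients in $R'$. It therefore preserves the regularity of series along $H$, see Subsection \ref{S23}. For $u=m^\vee$, it follows that $\Psi_Vu=m\Psi_\one$ is regular along every $H$.

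Conversely, if $\Psi_Vu$ is regular along every $H$, then so is $n_i\Psi_Vu=\Psi_\one n_i^\vee u$. The coefficients of this series are those of the scalar operator $n_i^\vee u$, so they lie in $R$. By Lemma \ref{unique}, $n_i^\vee u=d_i^\vee$ with $d_i\in D$. Then $u=(\sum_im_id_i)^\vee$ by \eqref{resolution}.

(2) Fix $H$. For $\sigma\in\Lambda$, define an operator $\varepsilon_\sigma$ in $y$ by
\[
(G\varepsilon_\sigma)(y):=\begin{cases}G(y+\sigma)-G(y+\sigma-n\alpha)\,c_{n\alpha}(y+\sigma)&\text{if }H+\sigma\subseteq H_{\alpha,n},\\ G(y+\sigma)&\text{if there is no such pair }(\alpha,n).\end{cases}
\]
By Lemma \ref{resonance}, $\Psi_V\varepsilon_\sigma$ is regular along $H$. Its leading term is $q^{2\langle x,y\rangle}X^\sigma\,\id$. If $\sigma$ falls under the first case, then $\sigma-n\alpha$ falls under the second. So every $u$ is a finite sum $\sum_\sigma\varepsilon_\sigma u_\sigma(y)$ with rational $u_\sigma$.

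Let $u\in P_V^\vee$. By (1) and descending induction on $\sigma$, all $u_\sigma$ are regular along $H$. If $g\in\cQ_V$, then all $g\varepsilon_\sigma$ are regular along $H$, and hence so is $gu$. As $H$ is arbitrary, $gu\in R$.

Conversely, suppose that $gP_V^\vee\subseteq R$. The coefficients of $\Psi_V\varepsilon_0$ have a common denominator $f\in R$, which we may choose not to vanish identically on $H$. By (1), the columns of $\varepsilon_0f$ lie in $P_V^\vee$. So $g\varepsilon_0f$ has entries in $R$, and $g\varepsilon_0$ is regular along $H$. This holds for every $H$, which means that $g\in\cQ_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $L^\vee$ belongs to an equation from $V$ to $V'$, then $L^\vee P_V^\vee\subseteq P_{V'}^\vee$. Lemma \ref{duality}(2) gives $\cQ_{V'}L^\vee\subseteq\cQ_V$.

Conversely, assume this inclusion. The operators in $n_i'^\vee P_{V'}^\vee$ have coefficients in $R$ by Lemma \ref{unique}, so $Rn_i'^\vee\subseteq\cQ_{V'}$. Hence the scalar operator $n_i'^\vee L^\vee m_j^\vee$ maps $R$ into $\cQ_Vm_j^\vee\subseteq R$. By \eqref{preserve} it has coefficients in $R$, so it equals $d_{ij}^\vee$ for some $d_{ij}\in D$. By \eqref{resolution}, the equation $\sum_{i,j}m_i'd_{ij}n_j$ has $L^\vee$ as its operator in $y$.
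\end{proof}

\end{document}
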